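\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The exact threshold for energy convexity]{The exact threshold for energy convexity along harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed target we find the exact range of initial energies in which the harmonic map heat flow on the unit $2$-disk, with fixed boundary data, satisfies an energy convexity with a uniform constant. The threshold is the least energy of a nonconstant harmonic sphere or of a harmonic disk that is not strictly stable. Below it the convexity holds from time zero, for arbitrary $W^{1,2}$ data, and the best constant tends to $1$ with vanishing energy. If the sectional curvature is at most $\kappa$, the threshold is at least $2\pi/\kappa$, and we bound the constant to the optimal order up to this energy. We also construct flows with energy arbitrarily close to $2\pi/\kappa$ that have no limit at infinite time.
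\end{abstract}

\maketitle

\section{Introduction}

Let $\N\subset\R^n$ be a closed connected Riemannian manifold of positive dimension, and let $B_1\subset\R^2$ be the unit disk. The Dirichlet energy and the tension field of $u\in W^{1,2}(B_1,\N)$ are
\[
E(u)=\frac12\int_{B_1}|\nabla u|^2,\qquad \tau(u)=\Delta u+A(u)(\nabla u,\nabla u),
\]
where $A$ is the second fundamental form of $\N$. We call $u$ a \emph{harmonic disk} if $\tau(u)=0$. The harmonic map heat flow with fixed boundary data is the problem
\begin{equation}\label{HF}
u_t=\tau(u)\ \text{ on }B_1\times(0,\infty),\qquad u(0)=u_0,\qquad u(t)|_{\partial B_1}=u_0|_{\partial B_1}.
\end{equation}
By a \emph{flow} we mean a weak solution of \eqref{HF} that lies in $W^{1,2}(B_1\times(0,T),\N)$ for every $T$ and for which $E(u(t))$ is non-increasing on $[0,\infty)$. We use the representative that is continuous in $t$ with values in $L^2$. For smooth $u_0$ a flow exists, by Struwe \cite{St} and Chang \cite{Ch}.

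The general theory gives a limit only along a sequence of times. On closed domains, smooth flows converge without passing to a subsequence if the target is non-positively curved \cite{ES,Har} or if the data are real analytic and there is no blow-up \cite{Si}. Topping \cite{T1,T2} showed that limits need not be unique in general. On the disk, convergence follows from the \emph{energy convexity}
\begin{equation}\label{Conv}
c\int_{B_1}|\nabla u(t_1)-\nabla u(t_2)|^2\le\int_{B_1}|\nabla u(t_1)|^2-\int_{B_1}|\nabla u(t_2)|^2,
\end{equation}
a parabolic form of an inequality of Colding and Minicozzi \cite{CM}. The following is known.

\begin{theorem}[\cite{Lin}, {\cite[Section 5]{Wa}}]\label{Old}
There is $\ep_0(\N)>0$ such that every flow with $E(u_0)<\ep_0$ satisfies \eqref{Conv} with $c=1/4$ for all sufficiently large $t_1<t_2$. If $u_0$ is also continuous on $\overline{B_1}$, then \eqref{Conv} holds with $c=1/7$ for all $0\le t_1<t_2$.
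\end{theorem}

Huang and Wang \cite{HW} obtained a version in higher dimensions for homogeneous targets, and Cheng, Lin and Zhou \cite{CLZ} recently treated the $H$-surface flow. All these results assume smallness in terms of an unspecified constant. Lin \cite{Lin} asked whether his inequality holds from time zero, and whether convergence can fail without small energy. We answer both questions and determine the largest admissible $\ep_0$.

\begin{notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(B_1)$. A \emph{field along $u$} is a map $V\in W^{1,2}_0(B_1,\R^n)$ with $V\in T_u\N$ a.e. By the Gauss equation, the index form is
\begin{equation}\label{Q}
Q_u(V)=\int_{B_1}|\nabla^uV|^2-\sum_iR(V,\partial_iu)\partial_iu\cdot V=\|\nabla V\|^2-\mathcal B_u(V,V),
\end{equation}
where $\nabla^u$ is the pulled-back connection and
$\mathcal B_u(V,Z)=\int_{B_1}A(u)(V,Z)\cdot A(u)(\nabla u,\nabla u)$.
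\end{notation}

For a harmonic disk $h$, the form $Q_h$ is bounded on $W^{1,2}_0$, by the interior gradient estimate and Hardy's inequality. We call $h$ \emph{strictly stable} if $Q_h(V)>0$ for every nonzero field $V$ along $h$.

\begin{definition}
Let $\ep_s$ be the infimum of the energies of nonconstant harmonic maps $\Sp^2\to\N$, with $\inf\emptyset=\infty$, and put
\[
\ep_*(\N)=\min\big\{\ep_s,\ \inf\{E(h):h\text{ is a harmonic disk that is not strictly stable}\}\big\}.
\]
For $\Lambda>0$, let $c_\N(\Lambda)$ be the largest $c\ge0$ such that \eqref{Conv} holds for all flows with $E(u_0)\le\Lambda$ and all $0\le t_1<t_2$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{Main}
Let $\N$ be any closed target.
\begin{enumerate}
\item[(a)] $c_\N(\Lambda)>0$ if and only if $\Lambda<\ep_*(\N)$.
\item[(b)] $c_\N(\Lambda)\le1$, and $c_\N(\Lambda)\to1$ as $\Lambda\to0$.
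\item[(c)] If the sectional curvature of $\N$ is at most $\kappa>0$, then $\ep_*(\N)\ge2\pi/\kappa$, and there is $c_0=c_0(\N,\kappa)>0$ with
\[
c_\N(\Lambda)\ge c_0\Big(1-\frac{\kappa\Lambda}{2\pi}\Big)\qquad\text{for }0<\Lambda<2\pi/\kappa.
\]
Both bounds are optimal: for the unit sphere $\Sp^m$, $m\ge3$, we have $\ep_*=2\pi$ and $c_{\Sp^m}(\Lambda)\le\frac32(1-\Lambda/2\pi)$ for $\Lambda\le2\pi$.
\end{enumerate}
\end{theorem}

Part (b) gives Theorem \ref{Old} from time zero, without continuity of $u_0$, and with any constant $c<1$. By (c), $\ep_*$ is always positive, and it is infinite for non-positively curved targets.

\begin{corollary}\label{Cor}
For every flow with $E(u_0)<\ep_*(\N)$ there are a harmonic disk $u_\infty$ and constants $C,\alpha>0$ such that
\[
\|u(t)-u_\infty\|_{W^{1,2}(B_1)}+\|u(t)-u_\infty\|_{L^\infty(B_1)}\le Ce^{-\alpha t}.
\]
\end{corollary}

For small energy, exponential convergence in $W^{1,2}$ is due to Wang \cite{Wa}. The next theorem shows that $2\pi/\kappa$ is the best bound in terms of curvature even for the existence of a limit.

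\begin{theorem}\label{Ex}
For every $\Lambda>2\pi$ there are a smooth metric on $\Sp^4$ with sectional curvature at most $1$ and a flow into it, smooth on $\overline{B_1}\times[0,\infty)$, such that $E(u_0)<\Lambda$ and the accumulation points of $u(t)$ as $t\to\infty$ form a circle of harmonic disks. For this flow there are no $c>0$ and $T_0$ such that \eqref{Conv} holds for all $t_2>t_1\ge T_0$.
\end{theorem}

\begin{remark}
We do not compute $\ep_*(\Sp^2)$. It is at least $2\pi$ by Theorem \ref{Main}. The map $(\cos j_0x_1,\sin j_0x_1,0)$, where $j_0$ is the first zero of the Bessel function $J_0$, shows that it is at most $\pi j_0^2/2<4\pi$.
\end{remark}

In Section \ref{S2} we reduce the convexity to an inequality on a single time slice. Sections \ref{S3} and \ref{S4} contain stability estimates for maps with tension in $L^2$, first for general targets and then under a curvature bound. Theorem \ref{Main} and Corollary \ref{Cor} are proved in Section \ref{S5}, and Theorem \ref{Ex} in Section \ref{S6}.

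\section{The idea of the proof}\label{S2}

Let $u,v\in W^{1,2}(B_1,\N)$ with $\tau(u)\in L^2$ and $w=v-u\in W^{1,2}_0$. Put
\[
\D(u,v)=E(v)-E(u)+\langle\tau(u),w\rangle.
\]
Testing the equation for $u$ with $w$ gives
\begin{equation}\label{Did}
2\D(u,v)=\|\nabla w\|^2+2\int_{B_1}A(u)(\nabla u,\nabla u)\cdot w.
\end{equation}
Above small energies, the last term cannot be absorbed by a crude estimate. We will use stability to prove instead that
\begin{equation}\label{Key}
\D(u,v)\ge\delta\|\nabla w\|^2-\frac K\delta\|\tau(u)\|^2\|w\|^2
\quad\text{if }E(u)\le\Lambda\text{ and }\|\nabla w\|\le r,
\end{equation}
for suitable $\delta\in(0,1]$ and $K,r>0$. Inequalities of this shape occur in the theory of $\varphi$-convex functionals \cite{DMT}. The error term is invariant under dilations of the domain, and so it costs nothing on short time intervals.

\begin{proposition}\label{Flow}
Assume \eqref{Key}. Every flow with $E(u_0)\le\Lambda$ is continuous in $t$ with values in $W^{1,2}$, and for $0\le t_1<t_2$ it satisfies
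\[
\delta\|\nabla u(t_1)-\nabla u(t_2)\|^2\le C\big(E(u(t_1))-E(u(t_2))\big)=C\int_{t_1}^{t_2}\|u_t\|^2.
\]
Here $C$ depends only on $K$, $r$ and an upper bound for $\Lambda$. The flow converges exponentially in $W^{1,2}$ to a harmonic disk.
\end{proposition}

\begin{proof}
Write $E(t)=E(u(t))$ and $y(t)=\|u_t(t)\|^2$. Call $t$ \emph{regular} if $u$ is differentiable at $t$ in $L^2$ and $u_t(t)=\tau(u(t))$. Almost every $t$ is regular. The flow is weakly continuous in $W^{1,2}$ and its energy does not increase, so it is strongly continuous from the right. Call $[a,b]$ \emph{short} if $\|\nabla u(s)-\nabla u(t)\|\le r$ for all $s,t\in[a,b]$.

\emph{Step 1.} Let $[a,b]$ be short and put $w=u(t+h)-u(t)$. Adding \eqref{Key} for the two orderings of $u(t)$ and $u(t+h)$ gives, for a.e.\ $t\in(a,b-h)$,
\[
\frac d{dt}\|w\|^2\le-4\delta\|\nabla w\|^2+\frac{2K}\delta\big(y(t)+y(t+h)\big)\|w\|^2.
\]
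Use $\|w\|\le\|\nabla w\|$ and Gronwall's lemma, divide by $h^2$, and let $h\to0$. For regular $s<t$ in $(a,b)$ we obtain
\begin{equation}\label{y}
y(t)\le y(s)\exp\Big(-4\delta(t-s)+\frac{4K}\delta\int_s^ty\Big).
\end{equation}
Hence $u$ is Lipschitz into $L^2$ on $[a',b]$ for each $a'>a$. For regular $s,t$ in this interval, \eqref{Key} in both orderings gives
\[
\|\nabla u(s)-\nabla u(t)\|^2+|E(s)-E(t)|\le C_{a'}|s-t|.
\]
The bound on the first term extends to all $s,t\in[a',b]$ by weak lower semicontinuity, and then so does the bound on the second. At a regular time, \eqref{Key} gives $E(t+h)-E(t)\ge-hy(t)-o(|h|)$ for both signs of $h$. Thus $E'=-y$ a.e. Together with right continuity at $a$, this shows that $u\in C([a,b],W^{1,2})$ and $E(a)-E(b)=\int_a^by$.

\emph{Step 2.} Suppose also that $\ell:=E(a)-E(b)\le\delta$. By \eqref{y}, $y(t)\le e^{4K}y(s)$ for regular $s<t$. For regular $t\in(a,b)$ it follows that
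\begin{equation}\label{y2}
y(t)\le\frac{e^{4K}\ell}{t-a},\qquad
\|u_t(t)\|\,\|u(a)-u(t)\|\le\sqrt{y(t)}\int_a^t\sqrt y\le e^{2K}\ell.
\end{equation}
Applying \eqref{Key} to the pair $(u(t),u(a))$, we find
\begin{equation}\label{short}
\delta\|\nabla u(a)-\nabla u(t)\|^2\le C_1\ell,\qquad C_1=1+e^{2K}+Ke^{4K}.
\end{equation}
By continuity this holds for all $t\in[a,b]$.

\emph{Step 3.} Put $\gamma=\delta\min\{1,r^2/(16C_1)\}$. We claim that $[a,b]$ is short whenever $E(a)-E(t)\le\gamma$ for all $t\in[a,b)$. Let $t^*$ be the supremum of the $t\le b$ such that $\|\nabla u(s)-\nabla u(a)\|\le r/2$ for all $s\in[a,t]$. Right continuity gives $t^*>a$. By \eqref{short}, the bound improves to $r/4$ on $[a,t^*)$, and hence at $t^*$ by lower semicontinuity. Right continuity now forces $t^*=b$, which proves the claim.

Since $E$ is monotone, every $b>0$ is the right endpoint of a short interval. By right continuity, every $a\ge0$ is the left endpoint of one. Step 1 therefore gives continuity and the energy identity on $[0,\infty)$. If $E(t_1)-E(t_2)\le\gamma$, the convexity is \eqref{short}. Otherwise
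\[
\delta\|\nabla u(t_1)-\nabla u(t_2)\|^2\le8\Lambda\delta\le8\Lambda(\delta/\gamma)\big(E(t_1)-E(t_2)\big),
\]
and $\delta/\gamma$ depends only on $K$ and $r$.

Finally, for large $a$ every interval $[a,b]$ is short. By \eqref{y}, $y$ decays exponentially, and so does $E(t)-E(\infty)$. The convexity gives exponential convergence in $W^{1,2}$. The limit is harmonic because $y\to0$ along regular times.
\end{proof}

It remains to validate \eqref{Key}, with $\delta$ of the correct size.

\section{Analysis of maps with square integrable tension}\label{S3}

We use the following consequence of \cite[Theorem 1.1]{ST} and linear elliptic theory. If $u\in W^{1,2}(B_1,\N)$ and $\tau(u)\in L^2$, then $u\in W^{2,2}_{\rm loc}$. Moreover, there is $\ep_1(\N)>0$ such that $\|u\|_{W^{2,2}(B_{1/2})}\le C(\N)$ whenever $\|\nabla u\|\le\ep_1$ and $\|\tau(u)\|\le1$. We also use that a harmonic map $\R^2\to\N$ of finite energy extends to a harmonic sphere \cite{SU}.

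In this section $\Lambda<\ep_s$, and constants depend on $\N$ and $\Lambda$. For $u$ with $\tau(u)\in L^2$ put
\[
\rho(x)=\min\{1-|x|,\ \|\tau(u)\|^{-1}\},\qquad \|f\|_u^2=\|\nabla f\|^2+\|\tau(u)\|^2\|f\|^2.
\]

\begin{lemma}\label{Int}
If $E(u)\le\Lambda$, then $\rho(x)\|\nabla^2u\|_{L^2(B_{\rho(x)/2}(x))}\le C$ for all $x\in B_1$.
\end{lemma}

\begin{proof}
After rescaling $B_{\rho(x)}(x)$ to $B_1$ we have $\|\tau(u)\|\le1$. It suffices to bound from below the number
\[
\lambda(u)=\inf\Big\{\frac{r}{1-|y|}:\ B_r(y)\subset B_1,\ \|\nabla u\|_{L^2(B_r(y))}>\ep_1\Big\}>0.
\]
Suppose that $\lambda(u_k)\to0$. Choose balls in this family with ratio at most $2\lambda(u_k)$, and rescale them to $B_1$. The new domains exhaust $\R^2$ and the tension fields tend to zero in $L^2$. On each compact set, balls of radius $1/4$ eventually satisfy the smallness condition. So the maps are bounded in $W^{2,2}_{\rm loc}(\R^2)$. A subsequence converges in $W^{1,2}_{\rm loc}$ to a nonconstant harmonic map of energy at most $\Lambda<\ep_s$, a contradiction.
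\end{proof}

As in \cite{Wa}, we combine the interior estimate with Hardy's inequality.

\begin{lemma}\label{Hardy}
Let $E(u)\le\Lambda$ and $f\in W^{1,2}_0(B_1)$. Then the quantity $b(f)=\sup_x\rho(x)^{-1}\|f\|_{L^2(B_{\rho(x)/2}(x))}$ is at most $C\|f\|_u$, and
\[
\int_{B_1}|\nabla u|^2f^2\le C\sqrt{E(u)}\,b(f)\|f\|_u,\qquad
\int_{B_1}|\nabla u|^2f^4\le C\|f\|_u^4.
\]
\end{lemma}

\begin{proof}
Hardy's inequality gives $\|f/\rho\|\le C\|f\|_u$. Since $\rho$ is $1$-Lipschitz, this bounds $b(f)$. Cover $B_1$ with bounded overlap by balls $D_j=B_{\rho_j/2}(x_j)$, where $\rho_j=\rho(x_j)$. Put $a_j^2=\int_{D_j}(|\nabla f|^2+\rho_j^{-2}f^2)$, so that $\sum a_j^2\le C\|f\|_u^2$.

Rescale $D_j$ to unit size. By Lemma \ref{Int} and the inequality $\|g\|_{L^4}^2\le C\|g\|_{L^2}\|g\|_{W^{1,2}}$, we have $\|\nabla u\|_{L^4}^2\le C\|\nabla u\|_{L^2}$ and $\|f\|_{L^4}^2\le Cb(f)a_j$. Also $\|f\|_{L^8}\le Ca_j$. Therefore
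\[
\int_{D_j}|\nabla u|^2f^2\le C\|\nabla u\|_{L^2(D_j)}b(f)a_j,\qquad\int_{D_j}|\nabla u|^2f^4\le Ca_j^4.
\]
Summing over $j$ proves the lemma.
\end{proof}

Strict stability of harmonic disks passes to all maps with tension in $L^2$, in the following uniform sense.

\begin{proposition}\label{Stab}
Suppose that every harmonic disk of energy at most $\Lambda$ is strictly stable. There is $\mu\in(0,1]$ such that
\[
Q_u(V)\ge\mu\|\nabla V\|^2-\mu^{-1}\|\tau(u)\|^2\|V\|^2
\]
whenever $E(u)\le\Lambda+\mu$, $\tau(u)\in L^2$ and $V$ is a field along $u$.
\end{proposition}

\begin{proof}
Suppose that the inequality fails for $\mu=1/k$ and a map $u_k$. Write $\sigma_k=\|\tau(u_k)\|$. For fields along $u_k$ put
\[
(V,Z)_k=\langle\nabla V,\nabla Z\rangle+k\sigma_k^2\langle V,Z\rangle,\qquad
\lambda_k=\sup_{V\neq0}\frac{\mathcal B_{u_k}(V,V)}{(V,V)_k}.
\]
Then $\lambda_k\ge1-1/k$, and $\lambda_k\le C$ for large $k$ by Lemma \ref{Hardy}. We may assume that $\lambda_k\to\lambda\ge1$. Choose $V_k$ with $(V_k,V_k)_k=1$ and $\mathcal B_{u_k}(V_k,V_k)\to\lambda$. The form $\lambda_k(\cdot,\cdot)_k-\mathcal B_{u_k}$ is nonnegative and uniformly bounded, so the Cauchy--Schwarz inequality gives
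\begin{equation}\label{EL}
|\lambda_k(V_k,Z)_k-\mathcal B_{u_k}(V_k,Z)|\le o(1)\,(Z,Z)_k^{1/2}.
\end{equation}

By Lemma \ref{Hardy}, $b(V_k)\ge c>0$. Thus there are points $x_k$ such that, with $\rho_k=\rho(x_k)$ computed for $u_k$,
\[
\int_{B_{\rho_k/2}(x_k)}|V_k|^2\ge c\rho_k^2.
\]
It follows that $k\sigma_k^2\rho_k^2\le C$. Hence $\sigma_k\rho_k\to0$, and $\rho_k=1-|x_k|$ for large $k$.

Let $\omega_k$ be a conformal automorphism of $B_1$ with $\omega_k(0)=x_k$. On compact sets $|\omega_k'|$ is comparable to $\rho_k$, and $\omega_k^{-1}(B_{\rho_k/2}(x_k))\subset B_{1/2}$ by the Schwarz lemma. The tension of $\tilde u_k=u_k\circ\omega_k$ therefore tends to zero in $L^2_{\rm loc}$. By Lemma \ref{Int}, a subsequence converges in $W^{1,4}_{\rm loc}$ to a harmonic disk $h$ with $E(h)\le\Lambda$. We may also assume that $V_k\circ\omega_k$ converges weakly in $W^{1,2}_0$ to a field $V\ne0$ along $h$, and that $k\sigma_k^2|\omega_k'|^2$ converges locally uniformly to some $\beta\ge0$.

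Let $Z$ be a smooth compactly supported field along $h$. Project it onto $T_{\tilde u_k}\N$, compose with $\omega_k^{-1}$, and insert the result in \eqref{EL}. By conformal invariance, the limit is
\[
\lambda\int_{B_1}(\nabla V\cdot\nabla Z+\beta V\cdot Z)=\mathcal B_h(V,Z).
\]
By density we may take $Z=\chi_jV$, where the $\chi_j\ge0$ are cutoff functions with $\chi_jV\to V$ in $W^{1,2}_0$. Dropping the term with $\beta$, we get $\lambda\|\nabla V\|^2\le\mathcal B_h(V,V)$. Thus $Q_h(V)\le0$, a contradiction.
\end{proof}

\section{Improved estimates under an upper curvature bound}\label{S4}

In this section the sectional curvature of $\N$ is at most $1$, and constants depend only on $\N$. A nonconstant harmonic sphere is a branched minimal immersion with Gauss curvature at most $1$. Hence $\ep_s\ge4\pi$ by Gauss--Bonnet, and Lemmas \ref{Int} and \ref{Hardy} apply with $\Lambda=2\pi$.

\begin{proposition}\label{Sharp}
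Let $0<\theta<1$, $E(u)\le2\pi(1-\theta)$ and $\tau(u)\in L^2$. For every $f\in W^{1,2}_0(B_1)$,
\[
q(f):=\int_{B_1}\big(|\nabla f|^2-|\nabla u|^2f^2\big)\ge\frac\theta4\|\nabla f\|^2-\frac C\theta\|\tau(u)\|^2\|f\|^2.
\]
\end{proposition}

When $\tau(u)=0$, this follows from the method of Barbosa and do Carmo \cite{BC1}: a curvature bound for an auxiliary metric, an isoperimetric inequality, and symmetrization. The point here is the factor $\theta^{-1}$ in front of the tension, which is exactly what \eqref{Key} requires.

It suffices to treat $f\in C_c^\infty(B_1)$. By replacing $u$ with $u(r\,\cdot)$, $r\uparrow1$, and approximating in $W^{2,2}$, we may assume that $u$ is smooth on $\overline{B_1}$. Write $\tau=\tau(u)$, fix any $\sigma>\|\tau\|$, and put
\[
R_0=\ep\sqrt\theta/\sigma,\qquad D=B_1\cap B_{R_0}(x_0).
\]
Here $x_0$ is arbitrary, and $\ep\in(0,1]$ will be chosen depending only on $\N$.

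\subsection{An isoperimetric inequality with an error term}
On the Hermitian bundle $u^*T\N\otimes\mathbb C$, with product $(\cdot,\cdot)$, put
\[
\partial=\nabla^u_1-i\nabla^u_2,\qquad\bar\partial=\nabla^u_1+i\nabla^u_2,\qquad\Theta=iR(\partial_1u,\partial_2u),\qquad\psi=\frac{\partial_1u-i\partial_2u}{\sqrt2}.
\]
Then $\bar\partial\partial=\Delta^u-\Theta$ and $\partial\bar\partial=\Delta^u+\Theta$. Moreover $|\psi|^2=\frac12|\nabla u|^2$, $\bar\partial\psi=\tau/\sqrt2$, and
\begin{equation}\label{Theta}
|\Theta|\le C|\psi|^2,\qquad(\Theta\psi,\psi)=R(\partial_1u,\partial_2u)\partial_2u\cdot\partial_1u\le|\psi|^4.
\end{equation}

\begin{lemma}\label{Hor}
For every $W^{1,2}$ section $g$ with compact support in $D$,
\[
\|\nabla^ug\|+\big\||\nabla u|\,g\big\|\le C\|\partial g\|.
\]
\end{lemma}

\begin{proof}
Comparison with the Green functions of the two disks gives
\[
G_D(x,y)\le\frac1{2\pi}\log\Big(1+\frac{2\rho(x)}{|x-y|}\Big).
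\]
Let $\varphi(x)=\int_DG_D(x,y)|\nabla u(y)|^2dy$. Outside $B_{\rho(x)/2}(x)$ the kernel is bounded. On this ball its $L^2$ norm is at most $C\rho(x)$, while $\|\nabla u\|_{L^4}^2\le C/\rho(x)$ by Lemma \ref{Int}. Hence $0\le\varphi\le C$, and $-\Delta\varphi=|\nabla u|^2$ in $D$. (A bounded potential of this kind is also the key tool in \cite{CM,Lin}.)

We use $\varphi$ as a weight, in the manner of H\"ormander. For $T=e^{-M\varphi}\partial e^{M\varphi}$ and a large constant $M$,
\[
T^*T-TT^*=2\Theta+2M|\nabla u|^2\ge|\nabla u|^2.
\]
Applying this to $e^{-M\varphi}g$ bounds $\||\nabla u|g\|$. The identity $\|\nabla^ug\|^2=\|\partial g\|^2-\int(\Theta g,g)$ then bounds $\|\nabla^ug\|$.
\end{proof}

We recall Alexandrov's inequality \cite{BC2}. A smooth metric on a closed disk, with area $\mathsf A$, boundary length $\mathsf L$ and Gauss curvature $\mathsf K$, satisfies
\begin{equation}\label{Alex}
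\mathsf L^2\ge\mathsf A\Big(4\pi-\mathsf A-2\int(\mathsf K-1)^+d\mathsf A\Big).
\end{equation}
Put $I(a)=\sqrt{a(4\pi-a)}$ and $\eta(\Omega)=|\Omega|^{1/4}\|\tau\|_{L^{4/3}(\Omega)}$.

\begin{lemma}\label{Iso}
Let $\Omega\Subset D$ be a finite disjoint union of smooth simply connected domains. Then
\[
I\Big(\int_\Omega|\psi|^2\Big)\le\int_{\partial\Omega}|\psi|+C\eta(\Omega).
\]
\end{lemma}

\begin{proof}
The function $I$ is subadditive, and $\eta$ is superadditive by H\"older's inequality. So we may assume that $\Omega$ is connected. Write $\eta=\eta(\Omega)$. By Lemma \ref{Hor} and the Lax--Milgram theorem, we can solve $\bar\partial\partial g=\tau/\sqrt2$ in $\Omega$ with $g=0$ on $\partial\Omega$. The solution is smooth on $\overline\Omega$. Extend it by zero. Since
\[
\|\partial g\|^2\le\|\tau\|_{L^{4/3}(\Omega)}\|g\|_{L^4}\le C\eta\|\nabla^ug\|,
\]
Lemma \ref{Hor} gives $\|\partial g\|+\||\nabla u|g\|\le C\eta$.

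Let $\zeta$ solve $-\Delta\zeta=|\tau|+|\Theta g|$ in $\Omega$ with zero boundary values. Kato's inequality and the maximum principle give $|g|\le\zeta$. Hence $|\partial g|\le-\partial_\nu\zeta$ on $\partial\Omega$, and
\begin{equation}\label{bdry}
\int_{\partial\Omega}|\partial g|\le\int_\Omega(|\tau|+|\Theta g|)\le C\eta.
\end{equation}

The section $\xi=\psi-\partial g$ satisfies $\bar\partial\xi=0$, so it is orthogonal to $\partial g$ in $L^2(\Omega)$. Thus
\[
\mathsf A:=\int_\Omega|\xi|^2=\int_\Omega|\psi|^2-\|\partial g\|^2\le2\pi.
\]
Also $\Delta^u\xi=-\Theta\xi$ and $\big|\nabla|\xi|^2\big|^2\le2|\xi|^2|\nabla^u\xi|^2$. For $t>0$ it follows that
\[
-\tfrac12\Delta\log(|\xi|^2+t)\le\frac{(\Theta\xi,\xi)}{|\xi|^2+t}\le|\xi|^2+C|\psi||\partial g|.
\]
For the last step, which is trivial where $\psi$ or $\xi$ vanishes, we used \eqref{Theta} together with $\big|\xi/|\xi|-\psi/|\psi|\big|\le2|\partial g|/|\psi|$ and $|\psi|^2\le|\xi|^2+2|\psi||\partial g|$.

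So the metric $(|\xi|^2+t)|dx|^2$ has $\int(\mathsf K-1)^+d\mathsf A\le C\eta$. Apply \eqref{Alex} and let $t\to0$. With $\mathsf L=\int_{\partial\Omega}|\xi|$ we obtain $I(\mathsf A)^2\le\mathsf L^2+C\eta\mathsf A$. Since $\mathsf A\le I(\mathsf A)$, this implies $I(\mathsf A)\le\mathsf L+C\eta$. Finally,
\[
I\Big(\int_\Omega|\psi|^2\Big)\le I(\mathsf A)+\sqrt{4\pi}\,\|\partial g\|\le\mathsf L+C\eta,
\]
and $\mathsf L\le\int_{\partial\Omega}|\psi|+C\eta$ by \eqref{bdry}.
\end{proof}

\subsection{Proof of Proposition \ref{Sharp}}

\emph{Step 1: superharmonic functions.} Let $F\in W^{1,2}_0(D)\cap C(\overline D)\cap C^\infty(D)$ be superharmonic. For a regular value $s>0$, the components of $\Omega_s=\{F>s\}$ are simply connected by the minimum principle, so Lemma \ref{Iso} applies. Put $\mathsf A(s)=\int_{\Omega_s}|\psi|^2$ and $a_1=2\pi(1-\theta)$. Let $F^*$ be the decreasing rearrangement of $F$ on $(0,a_1)$ with respect to the measure $|\psi|^2dx$, and set
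\[
S=\|F^*\|_{L^2}=\|F\psi\|,\qquad H(a)=\int_0^aF^*,\qquad\beta=H/I.
\]
By Cauchy--Schwarz, $\beta\le S$. The function $\omega(a)=a(2a_1-a)$ satisfies $-\omega''=2$, $\omega'(a_1)=0$ and $\omega\le(1-\theta)I^2$. Expanding $\int(H'-H\omega'/\omega)^2\ge0$ gives $2\int H^2/\omega\le S^2$, and therefore
\[
\int_0^{a_1}\beta^2\le\frac{1-\theta}2S^2.
\]
By Fubini's theorem, Lemma \ref{Iso} and the coarea formula,
\[
S^2=\int_0^\infty H(\mathsf A(s))\,ds\le\int_D\beta(\mathsf A(F))|\psi||\nabla F|+CS\int_0^\infty\eta(\Omega_s)\,ds.
\]
On $\{\nabla F\ne0\}$ the level sets of $F$ are null. So $\mathsf A\circ F$ pushes the restriction of $|\psi|^2dx$ to this set forward to a measure bounded by Lebesgue measure. The first term on the right is therefore at most $\|\beta\|_{L^2}\|\nabla F\|$.

For the second term, let $\#$ denote decreasing rearrangement with respect to Lebesgue measure, and put $U(m)=\big(m^{-1}\int_0^m(|\tau|^\#)^{4/3}\big)^{3/4}$. This function is non-increasing, and $\|U\|_{L^2}\le C\sigma$ by the one-dimensional Hardy inequality. Since $\eta(\Omega_s)\le|\Omega_s|U(|\Omega_s|)\le\int_0^{|\Omega_s|}U$, we get
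\[
\int_0^\infty\eta(\Omega_s)\,ds\le\int UF^\#\le C\sigma\|F\|.
\]
Altogether, $\|F\nabla u\|=\sqrt2S\le\sqrt{1-\theta}\,\|\nabla F\|+C\sigma\|F\|$. Squaring and using Young's inequality gives
\begin{equation}\label{super}
q(F)\ge\frac\theta2\|\nabla F\|^2-\frac{C}\theta\sigma^2\|F\|^2.
\end{equation}

\emph{Step 2: functions supported in $D$.} By taking absolute values and approximating, we may assume $0\le f\in C_c^\infty(D)$. Let $F\in W^{1,2}_0(D)$ solve $-\Delta F=|\nabla u|^2f$. Testing this equation with $f$ and with $F$ gives
\[
q(f)-q(F)=\|\nabla(f-F)\|^2+\|(f-F)\nabla u\|^2.
\]
By Poincar\'e's inequality, $\|F\|^2\le2\|f\|^2+2R_0^2\|\nabla(f-F)\|^2$. Since $\sigma^2R_0^2/\theta=\ep^2$, we can fix $\ep$ so small that \eqref{super} yields
\[
q(f)\ge\frac\theta2\big(\|\nabla F\|^2+\|\nabla(f-F)\|^2\big)-\frac C\theta\sigma^2\|f\|^2\ge\frac\theta4\|\nabla f\|^2-\frac C\theta\sigma^2\|f\|^2.
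\]

\emph{Step 3: the general case.} Choose smooth functions $\chi_j$, supported in disks of radius $R_0$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le CR_0^{-2}\le C\sigma^2/\theta$. Then
\[
\sum_j\|\nabla(\chi_jf)\|^2=\|\nabla f\|^2+\int_{B_1}f^2\sum_j|\nabla\chi_j|^2.
\]
Apply Step 2 to each $\chi_jf$, sum over $j$, and let $\sigma\downarrow\|\tau\|$. \qed

\section{Validating \eqref{Key} and proof of Theorem \ref{Main}}\label{S5}

Let $u,v,w$ be as in Section \ref{S2}, with $E(u)\le\Lambda<\ep_s$, and write $\sigma=\|\tau(u)\|$. Let $V$ be the projection of $w$ onto $T_u\N$, and put $W=w-V$. Then $W$ is a smooth function of $(u,v)\in\N\times\N$ that vanishes to second order on the diagonal. Hence
\begin{equation}\label{W}
W=-\tfrac12A(u)(V,V)+O(|w|^3),\qquad|\nabla W|\le C\big(|w||\nabla w|+|w|^2|\nabla u|\big).
\end{equation}
In particular, \eqref{Did} and Lemma \ref{Hardy} give
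\begin{equation}\label{crude}
2\D(u,v)\ge\|\nabla w\|^2-C\int_{B_1}|\nabla u|^2|w|^2\ge\|\nabla w\|^2-C\|w\|_u^2.
\end{equation}
If $\sigma\|w\|\ge\|\nabla w\|$, this already implies \eqref{Key} for any $\delta\le1/2$ and large $K$. In the next two proofs we may therefore assume that $\|w\|_u\le2\|\nabla w\|\le2r$.

\begin{proposition}\label{K1}
If $\Lambda<\ep_*(\N)$, then \eqref{Key} holds for some $\delta,K,r$.
\end{proposition}

\begin{proof}
The normal part of $\nabla V$ is $O(|\nabla u||w|)$, and the tangential part of $\nabla W$ is $O(|\nabla u||w|^2)$. With \eqref{W} this gives
\[
|\nabla V\cdot\nabla W|\le C\big(|\nabla u||w|^2|\nabla w|+|\nabla u|^2|w|^3\big).
\]
By Lemma \ref{Hardy}, both terms on the right have integral $O(\|w\|_u^3)$. Hence $\|\nabla w\|^2=\|\nabla V\|^2+\|\nabla W\|^2+O(\|w\|_u^3)$. From \eqref{Did}, \eqref{W} and Proposition \ref{Stab},
\[
2\D(u,v)=Q_u(V)+\|\nabla W\|^2+O(\|w\|_u^3)\ge\mu\|\nabla w\|^2-\mu^{-1}\sigma^2\|w\|^2-C\|w\|_u^3.
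\]
For small $r$ we obtain \eqref{Key} with $\delta=\mu/4$.
\end{proof}

In this proof $r$ shrinks with $\delta$. To avoid that loss under a curvature bound, we replace the Taylor expansion by a Jacobi field comparison of the kind used by J\"ager and Kaul \cite{JK}. The comparison needs $u$ and $v$ to be pointwise close, so we truncate at a level found by De Giorgi iteration.

\begin{proposition}\label{K2}
Suppose that the sectional curvature of $\N$ is at most $1$. There are $c,K,r>0$, depending only on $\N$, such that \eqref{Key} holds with $\Lambda=2\pi(1-\theta)$ and $\delta=c\theta$ for every $\theta\in(0,1)$.
\end{proposition}

\begin{proof}
Fix $0<s_0<\frac12\min\{\pi,\operatorname{inj}\N\}$, and put $d=\operatorname{dist}_\N(u,v)$, which is comparable to $|w|$. Choose a smooth map $X(p,p')\in T_p\N$ on $\N\times\N$ that equals $\frac{\sin t}t\exp_p^{-1}p'$ when $t=\operatorname{dist}_\N(p,p')\le s_0$. Write $X=X(u,v)$ and
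\[
\mathcal L=|\nabla v|^2-|\nabla u|^2-2\nabla u\cdot\nabla X.
\]
Since $X$ is a bounded field along $u$ and $|X-w|\le C|w|^2$, we have
\begin{equation}\label{L1}
\int_{B_1}\mathcal L=2\D(u,v)+2\langle\tau(u),X-w\rangle\le2\D(u,v)+C\sigma\|w\|\|\nabla w\|.
\end{equation}
We also have $\mathcal L\ge\frac12|\nabla w|^2-C_2|\nabla u|^2$ a.e., for some constant $C_2$.

\emph{Step 1.} We claim that, with $f=2\sin(d/2)$,
\begin{equation}\label{L2}
\mathcal L\ge|\nabla f|^2-|\nabla u|^2f^2\quad\text{a.e.\ on }\{d\le s_0\}.
\end{equation}
Both sides vanish a.e.\ on $\{d=0\}$. At other points, let $\gamma:[0,d]\to\N$ be the unit speed minimizing geodesic from $u$ to $v$. Fix $i$, and let $J$ be the Jacobi field along $\gamma$ with end values $a=\partial_iu$ and $b=\partial_iv$. Denote components along $\gamma'$ by the index $0$, and orthogonal components by $\perp$. Then $\partial_id=b_0-a_0$ and
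\[
\nabla^u_iX=(b_0-a_0)\cos d\;\gamma'(0)+\sin d\;J_\perp'(0).
\]
The components along $\gamma'$ contribute to $\mathcal L$ the amount
\[
b_0^2-a_0^2-2a_0(b_0-a_0)\cos d=(\partial_if)^2-f^2a_0^2+\tfrac14f^2(a_0+b_0)^2.
\]
The function $j=|J_\perp|$ satisfies $j''+j\ge0$ in distributions. Hence $j(d)\ge j(0)\cos d+j'(0)\sin d$, which gives
\[
\sin d\;a_\perp\cdot J_\perp'(0)\le|a_\perp||b_\perp|-|a_\perp|^2\cos d.
\]
So the orthogonal components contribute at least $(|b_\perp|-|a_\perp|)^2-f^2|a_\perp|^2$. Summing over $i$ proves \eqref{L2}.

\emph{Step 2.} Put $\nu(s)=\int_{\{d>s\}}|\nabla u|^2$. We claim that, if $r$ is small depending only on $\N$, then some $s\in[s_0/2,s_0]$ satisfies
\begin{equation}\label{level}
2C_2\nu(s)\le\int_{\{d>s\}}\big(|\nabla w|^2+\sigma^2|w|^2\big).
\end{equation}
Otherwise $\nu(s_0)>0$, and $\|(d-s)^+\|_u^2\le C\nu(s)$ for all these $s$, because $|\nabla d|\le C(|\nabla u|+|\nabla w|)$. Lemma \ref{Hardy} then gives
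\[
(s'-s)^4\nu(s')\le C\nu(s)^2\quad(s_0/2\le s<s'\le s_0),\qquad\nu(s_0/2)\le Cr^2.
\]
For small $r$, iteration along $s_k=s_0(1-2^{-k})$ gives $\nu(s_k)\to0$. Thus $\nu(s_0)=0$, a contradiction.

\emph{Step 3.} With this $s$, redefine $f=2\sin(\min\{d,s\}/2)\in W^{1,2}_0$. This function is comparable to $|w|$. Use \eqref{L2} on $\{d\le s\}$ and \eqref{level} on $\{d>s\}$ to get $\int\mathcal L\ge q(f)-\frac12\sigma^2\|w\|^2$. By \eqref{L1} and Proposition \ref{Sharp},
\[
2\D(u,v)\ge\frac\theta4\|\nabla f\|^2-\frac C\theta\sigma^2\|w\|^2-C\sigma\|w\|\|\nabla w\|.
\]
On the other hand, the first inequality in \eqref{crude} and Lemma \ref{Hardy} applied to $f$ give
\[
2\D(u,v)\ge\|\nabla w\|^2-C_3\|\nabla f\|^2-C\sigma^2\|w\|^2,\qquad C_3\ge1.
\]
Add $\theta/(4C_3)$ times the second inequality to the first. Young's inequality then yields $\D(u,v)\ge c\theta\|\nabla w\|^2-C\theta^{-1}\sigma^2\|w\|^2$.
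\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Propositions \ref{Flow} and \ref{K1} give exponential convergence in $W^{1,2}$. Let $t$ be a large regular time, so that $\|\tau(u(t))\|\le1$, and put $w=u(t)-u_\infty$. Rescale any ball $B_{(1-|x|)/2}(x)$ to unit size. On it $w$ is bounded in $W^{2,2}$ by Lemma \ref{Int}, and its $L^2$ norm is at most $C\|\nabla w\|$ by Hardy's inequality. Interpolation gives $\|w\|_{L^\infty}\le C\|\nabla w\|^{1/2}$. The bound extends to all large $t$ by continuity in $W^{1,2}$.
\end{proof}

The upper bounds on $c_\N$ all come from the next lemma.

\begin{lemma}\label{Upper}
Let $h$ be a harmonic disk, smooth on $\overline{B_1}$, with $E(h)<\min\{\Lambda,\ep_*\}$. Then $c_\N(\Lambda)\|\nabla V\|^2\le Q_h(V)$ for every field $V$ along $h$.
\end{lemma}

\begin{proof}
We may assume that $V$ is smooth with compact support. Consider the flow starting at $u_0=\exp_h(sV)$ for small $s$. By Proposition \ref{K1}, \eqref{Key} holds at some energy level above $E(h)$. As long as $\|\nabla u(t)-\nabla h\|\le r$, it gives
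\[
\delta\|\nabla u(t)-\nabla h\|^2\le E(u_0)-E(h)\le Cs^2.
\]
By continuity this bound holds for all $t$. Adding \eqref{Key} for $(h,u_\infty)$ and $(u_\infty,h)$ shows that $u_\infty=h$. Now \eqref{Conv} with $t_1=0$ and $t_2\to\infty$ gives
\[
c_\N(\Lambda)\|\nabla u_0-\nabla h\|^2\le2\big(E(u_0)-E(h)\big)=s^2Q_h(V)+o(s^2).
\]
Divide by $s^2$ and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Part (c).} By scaling $\N$ we may assume $\kappa=1$. If $h$ is a harmonic disk with $E(h)<2\pi$, then \eqref{Q}, Kato's inequality and Proposition \ref{Sharp} give $Q_h(V)\ge q(|V|)>0$ for $V\ne0$. Hence $\ep_*\ge2\pi$. The lower bound on $c_\N$ follows from Propositions \ref{Flow} and \ref{K2}.

For $m\ge3$ and $a\in[0,1)$, let $h$ map $B_1$ conformally onto the cap $\{x_3>a\}\subset\Sp^2\subset\Sp^m$, and let $V=(h_3-a)e_4$. Then $E(h)=2\pi(1-a)$, and
\[
\|\nabla V\|^2=2\pi\int_a^1(1-t^2)\,dt,\quad\mathcal B_h(V,V)=4\pi\int_a^1(t-a)^2dt,\quad\frac{Q_h(V)}{\|\nabla V\|^2}=\frac{3a}{2+a}.
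\]
The case $a=0$ shows that $\ep_*(\Sp^m)=2\pi$. Lemma \ref{Upper} with $a\downarrow1-\Lambda/2\pi$ gives the upper bound on $c_{\Sp^m}$.

\emph{Part (a).} For $\Lambda<\ep_*$, use Propositions \ref{Flow} and \ref{K1}. Since $c_\N$ is non-increasing, it remains to show that $c_\N(\ep_*)=0$ when $\ep_*<\infty$.

Suppose first that $\ep_*<\ep_s$. Some harmonic disk $h$ with $E(h)=\ep_*$ is not strictly stable. Indeed, otherwise Proposition \ref{Stab} with $\Lambda=\ep_*$ would contradict the definition of $\ep_*$. Take $V\neq0$ with $Q_h(V)\le0$, and approximate it by fields $V_k$ supported in disks $B_{r_k}$ with $r_k<1$. The map $h$ is nonconstant, so its energy on $B_{r_k}$ is less than $\ep_*$ by unique continuation \cite{Sa}. Rescale $B_{r_k}$ to $B_1$, apply Lemma \ref{Upper}, and let $k\to\infty$.

Suppose now that $\ep_*=\ep_s$. Regard a minimizing sequence of harmonic spheres as maps from $\R^2$, normalized so that $|\nabla h_k|\le|\nabla h_k(0)|=1$. A subsequence converges locally smoothly to a harmonic map $h:\R^2\to\N$ of energy $\ep_s$. The Jacobi field $V=\partial_1h$ is nonzero and lies in $L^2(\R^2)$. Let $\chi_k$ be a cutoff function equal to $1$ on $B_k$, supported in $B_{2k}$, with $|\nabla\chi_k|\le C/k$. Then
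\[
Q_h(\chi_kV)=\int|\nabla\chi_k|^2|V|^2\to0,
\]
while $\int|\nabla(\chi_kV)|^2$ is bounded away from zero. Lemma \ref{Upper} on the rescaled disks $B_{2k}$ again gives $c_\N(\ep_*)=0$.

\emph{Part (b).} Lemma \ref{Upper} with constant $h$ gives $c_\N\le1$. Fix constants for which \eqref{Key} holds at some positive energy level. Let $\Lambda\le1$ be smaller than this level and than the number $\gamma$ in the proof of Proposition \ref{Flow}. Then all time intervals are short. By translation and continuity, we may assume that $t_1=0$ and that $t_2=T$ is regular. Put
\[
\ell=E(u(0))-E(u(T)),\qquad z(t)=u(t)-u(T),\qquad w=z(0),\qquad g=u_t(T).
\]
By \eqref{y2}, \eqref{short} and the bound $\|z(t)\|^2\le T\ell$, for regular $t\in(0,T]$ we have
\[
\|u_t(t)\|^2\le C\ell/t,\qquad\|z(t)\|_{u(T)}^2\le C\ell,
\]
and the second bound also holds at $t=0$. From \eqref{crude} and Lemma \ref{Hardy},
\begin{equation}\label{b1}
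\|\nabla w\|^2\le2\ell+2\langle g,w\rangle+C\sqrt\Lambda\,\ell.
\end{equation}

Fix $M\ge1$. Let $g'$ be the projection of $g$ onto the Dirichlet eigenfunctions of $-\Delta$ with eigenvalue at most $M/T$. Then
\[
|\langle g-g',w\rangle|\le\|g\|\sqrt{T/M}\,\|\nabla w\|\le C\ell/\sqrt M.
\]
Let $\zeta(t)=e^{-t\Delta}g'$, a finite sum of eigenfunctions, so that $\zeta_t=-\Delta\zeta$ and $\langle g,\zeta\rangle\ge0$. With $a(t)=A(u(t))(\nabla u(t),\nabla u(t))$ we have $z_t-\Delta z=g+a(t)-a(T)$. Testing with $\zeta$ and using $z(T)=0$ gives
\[
\langle g',w\rangle\le\int_0^T\!\!\int_{B_1}|a(t)-a(T)||\zeta|.
\]
Here
\[
|a(t)-a(T)|\le C\big(|\nabla u(t)|+|\nabla u(T)|\big)\big(|\nabla z|+|\nabla u(T)||z|\big).
\]
By Lemma \ref{Hardy}, the last factor has $L^2$ norm at most $C\sqrt\ell$, and
\[
\big\||\zeta(t)|\big(|\nabla u(t)|+|\nabla u(T)|\big)\big\|\le C_M\Lambda^{1/4}\|g\|/\sqrt t.
\]
Thus $\langle g',w\rangle\le C_M\Lambda^{1/4}\sqrt{T\ell}\,\|g\|\le C_M\Lambda^{1/4}\ell$. By \eqref{b1},
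\[
\|\nabla w\|^2\le2\ell\big(1+CM^{-1/2}+C_M\Lambda^{1/4}\big).
\]
The right-hand side of \eqref{Conv} equals $2\ell$. Let $\Lambda\to0$ and then $M\to\infty$.
\end{proof}

\section{A flow with a circle of limits}\label{S6}

We now prove Theorem \ref{Ex}. The mechanism is the spiralling potential of Topping's examples on closed domains \cite{T1,T2}. We place the potential on the family of hemispheres bounded by one great circle.

In $\Sp^4\subset\R^2\times\R^3$, with the round metric $g_0$, these hemispheres are
\[
h_z(x)=\Big(\frac{2x}{1+|x|^2},\ s(x)z\Big),\qquad s(x)=\frac{1-|x|^2}{1+|x|^2},\qquad z\in\Sp^2.
\]
They have energy $2\pi$ and the same boundary values. With $p=|\nabla h_z|^2=8(1+|x|^2)^{-2}$, they satisfy $-\Delta h_z=ph_z$.

Write $z=(\sqrt{1-z_3^2}\,e^{i\alpha},z_3)$. Choose a smooth function $\phi$ on $\Sp^2$ that vanishes for $z_3\le0$, is positive for $z_3>0$, and satisfies
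\[
\phi=\exp\Big(-\frac1{z_3}\Big(2+\sin\Big(\frac1{z_3}-\alpha\Big)\Big)\Big)\qquad\text{for }0<z_3<\tfrac12.
\]
The bounded vector field $z_3^2\partial_{z_3}-\partial_\alpha$ applied to $\log\phi$ gives $2+\sin(1/z_3-\alpha)\ge1$. Hence $|\nabla\phi|\ge c\phi$ in this strip. Fix a nonzero function $0\le\beta\in C_c^\infty(0,1)$, and define on $\Sp^4$
\[
\Phi(y',y)=\beta(|y|)\,\phi(y/|y|),\qquad g=(1+\ep^2\Phi^2)g_0.
\]
All norms below are taken with respect to $g_0$, and constants are independent of $\ep\in(0,1]$.

\emph{Step 1: estimates near the hemispheres.} For a $C^2$ map $u=(u',u'')$ with the same boundary values as the $h_z$, let $z=z(u)$ be the direction of $\int_{B_1}su''\in\R^3$, and put $v=u-h_z$. Let $\mathcal U$ be the set of maps for which $z$ is defined and $\|v\|_{C^1}\le r$, where $r$ is small and fixed. On $\mathcal U$, both $|\nabla u|$ and $|\int su''|$ are bounded above and away from zero.

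Since $s>0$ and $-\Delta s=ps$, the form $q_0(v)=\int(|\nabla v|^2-p|v|^2)$ is nonnegative on $W^{1,2}_0$, and its kernel consists of the multiples of $s$. Write $v=sb+v^\perp$ with $b\in\R^5$ and $\int sv^\perp=0$. Then $q_0(v)\ge c\|\nabla v^\perp\|^2$. By the choice of $z$, the vector $b$ lies in $\R^2\times\R z$, which is the span of the image of $h_z$. Using $v\cdot h_z=-\frac12|v|^2$, we get
\[
|b|\le C\|s\,b\cdot h_z\|\le C\|v^\perp\|+Cr\|v\|.
\]
For small $r$ it follows that $q_0(v)\ge c\|\nabla v\|^2$. For the round metric,
\[
E_{g_0}(u)-2\pi=\tfrac12q_0(v),\qquad
-\langle\tau_{g_0}(u),v\rangle=q_0(v)-\tfrac12\int_{B_1}(|\nabla u|^2-p)|v|^2.
\]
The second identity gives $\|\tau_{g_0}(u)\|\ge c\|\nabla v\|$ for small $r$.

Put $\mathcal E=E_g(u)-2\pi=\frac12q_0(v)+\frac12\ep^2\int\Phi(u)^2|\nabla u|^2$. Since $\Phi(u)=\beta(s)\phi(z)+O(|v|)$, there is a constant $M$ with
\begin{equation}\label{e1}
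c\big(\|\nabla v\|+\ep\phi(z)\big)\le\sqrt{\mathcal E}\le\tfrac M2\big(\|\nabla v\|+\ep\phi(z)\big).
\end{equation}
Moreover,
\begin{equation}\label{e2}
\|\tau_g(u)-\tau_{g_0}(u)\|\le C\ep^2\|(\nabla\Phi^2)(u)\|\le C\ep\sqrt{\mathcal E}.
\end{equation}

\emph{Step 2: for small $\ep$, no $g$-harmonic map in $\mathcal U$ has $0<z_3<\frac12$.} Suppose that $u$ is such a map, and put $\gamma=|\nabla\phi^2(z)|$. Then $\gamma\ge c\phi(z)^2>0$, so $|(\nabla\Phi^2)(u)|\le C(\gamma+|v|)$. By \eqref{e2} and the lower bound on $\tau_{g_0}$, we get $\|\nabla v\|\le C\ep^2\gamma$.

Let $Y$ be the infinitesimal rotation of $\R^3$, of norm one, that moves $z$ with unit speed in the direction of $\nabla\phi^2(z)$. Rotations of $\R^3$ preserve the boundary values and $|\nabla u|$. Since $u$ is critical,
\[
0=\int_{B_1}(Y\Phi^2)(u)|\nabla u|^2\ge c\gamma-C\|v\|\ge(c-C\ep^2)\gamma.
\]
This is impossible for small $\ep$.

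\emph{Step 3: the flow stays close to the hemispheres.} Start the flow for $g$ at $h_{z_0}$, where $z_0$ has small positive third coordinate. This map is $g$-harmonic near $\partial B_1$. So the compatibility conditions hold, and there is a smooth solution for a short time \cite{Ha}.

While $u(t)\in\mathcal U$, we have $|u_t-\Delta u|\le C$, and parabolic $L^p$ estimates bound $u(t)$ in $C^{1,1/2}(\overline{B_1})$ uniformly. Also $\|v\|\le C\sqrt{\mathcal E(0)}\le C\ep$. By interpolation, $\|v\|_{C^1}\le r/2$ if $\ep$ is small. Hence the flow is global, stays in $\mathcal U$, and is bounded in every $C^k$ by Schauder estimates.

Suppose that $\sqrt{\mathcal E}>M\ep\phi(z)$ at some time. Then $\|\nabla v\|\ge\sqrt{\mathcal E}/M$ by \eqref{e1}, and so $\|u_t\|\ge c\sqrt{\mathcal E}$ by \eqref{e2} for small $\ep$. Since $\mathcal E'\le-\|u_t\|^2$ and $|z'|\le C\|u_t\|$, at such a time
\[
\frac d{dt}\big(\sqrt{\mathcal E}-M\ep\phi(z)\big)\le(-c+C\ep)\|u_t\|\le0.
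\]
At $t=0$ we have $v=0$, so $\sqrt{\mathcal E}\le M\ep\phi(z)$. This inequality therefore holds for all $t$. Combining it with \eqref{e1} and the monotonicity of $\mathcal E$ gives
\begin{equation}\label{mono}
\phi(z(t'))\le C\phi(z(t))\qquad\text{for all }t'\ge t\ge0.
\end{equation}
Choose $z_0$ with $C\phi(z_0)<\min_{z_3\ge1/4}\phi$. Then $z_3(t)<1/4$ for all $t$.

\emph{Step 4: the flow winds.} Let $T^*$ be the first time at which $z_3=0$, with $T^*=\infty$ if there is none. We claim that $z_3(t)\to0$ as $t\to T^*$. This is clear if $T^*<\infty$. Otherwise $u(t_k)$ converges in $C^2$ to a $g$-harmonic map along some $t_k\to\infty$. Step 2 gives $\phi(z(t_k))\to0$, and the claim follows from \eqref{mono}.

Suppose that a continuous choice of the angle $\alpha(t)$ is bounded on $[0,T^*)$. For large $k$, let $t_k<t_k'$ be the first times at which $1/z_3-\alpha$ equals $2\pi k+\frac\pi2$ and $2\pi k+\frac{3\pi}2$. Then
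\[
\phi(z(t_k))=e^{-6\pi k+O(1)},\qquad\phi(z(t_k'))=e^{-2\pi k+O(1)},
\]
which contradicts \eqref{mono}. So $\alpha$ is unbounded, and this forces $T^*=\infty$.

We have shown that $z_3\to0$ and that $\alpha$ is unbounded. Also $v\to0$, because $\sqrt{\mathcal E}\le M\ep\phi(z)\to0$. The set of accumulation points of $u(t)$ is therefore the circle $\{h_z:z_3=0\}$. These maps are $g$-harmonic, since $\Phi$ vanishes on their images.

Finally, $g$ has sectional curvature at most $1+C\ep^2$, and $E_g(u_0)\le2\pi+C\ep^2$. Multiplying $g$ by $1+C\ep^2$ does not change the flow. It makes the curvature at most $1$, and for small $\ep$ the energy remains below $\Lambda$. If \eqref{Conv} held for large times with some $c>0$, in any isometric embedding, then $u(t)$ would converge in $W^{1,2}$. This proves Theorem \ref{Ex}. \qed

\end{document}
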